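\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\coinv}{{\it coinv}}
\newcommand{\diam}{{\it diam}}
\newcommand{\up}{^{\uparrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Word Length and Diameter for Consecutive Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$ be fixed. The consecutive cycles $(i,i+1,\ldots,i+k-1)$ generate the
symmetric group $S_n$ when $k$ is even, and the alternating group $A_n$ when $k$ is odd.
On the basis of computer experiments, Chervov et al.~\cite{CP3,CP4} conjectured that
the diameters of the corresponding Cayley graphs are quasi-polynomials in $n$.
We prove this for every $k$ and all large $n$, both with and without the inverses of
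the generators, and give the quasi-polynomials explicitly. The diameters are deduced
from exact formulas for the word length of permutations which are close to the longest one.
The undirected length is determined by the number of inversions, and the directed
length by a rounded sum of the Lehmer code. As a consequence, a theorem of Heath and
Vergara on short block-moves is extended to moves of any bounded length.
\end{abstract}

\section{Introduction}

\subsection{General outline}

A basic question about a generating set of a finite group is how many generators are
needed to express an element, and which elements need the most. For the adjacent
transpositions in $S_n$ the answer is classical. The length of a permutation is its
number of inversions, and the diameter is $\binom n2$.

The next case to consider is that of the {\it consecutive $k$-cycles}
$$
c_i:=(i,i+1,\ldots ,i+k-1)\qquad (1\le i\le n-k+1).
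$$
Put $m:=k-1$. Multiplying a permutation on the right by $c_i$ makes one of its letters
jump over the next $m$ letters. A jump removes at most $m$ inversions, so the diameter is
at least about $\binom n2/m$. The usual sorting procedure, which moves the largest letter
to the end and repeats, attains this bound up to an error $O(n)$. The error arises
because the distance that a letter has to travel is rarely divisible by $m$.

Our goal is to remove this error completely. It turns out that a small proportion of
the largest letters, on their way to the end, can absorb the remainders of all the other
letters at no cost. When both the $c_i$ and their inverses are allowed, only one
remainder survives, namely that of the total number of inversions. When only the $c_i$
are allowed, each letter keeps its own remainder, and the answer has a different linear
term.

\bigskip

The paper is organized as follows. Earlier work and the main results are described in the
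remainder of this section. Section~\ref{prel} contains the notation, the lower bounds and
a crude upper bound. Regular blocks are introduced in Section~\ref{blocks}. The undirected
length is treated in Sections~\ref{corr} and~\ref{undir}, and the directed length in
Sections~\ref{lab} and~\ref{dir}. The main theorem is proved in Section~\ref{main}.
The Appendix deals with jumps of bounded length.

\subsection{Earlier Work}

Chervov et al.~\cite{CP3} observed that many natural sequences of Cayley graphs of $S_n$
and $A_n$ appear to have diameters which are {\it quasi-polynomial}, that is, polynomial in
$n$ on each residue class modulo some period. Consecutive $4$-cycles are the subject of a
case study in~\cite[Section 6]{CP3}, where a quadratic quasi-polynomial is conjectured.
Consecutive $k$-cycles for general $k$ are a central family in the sequel~\cite{CP4}.
That paper identifies the leading term, which is the one for adjacent transpositions
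divided by $k-1$, and conjectures quasi-polynomial diameters. We claim no novelty for the
leading term, or for the elementary estimate with error $O(n)$ (Lemma~\ref{crude}).

Smolensky~\cite{Sm} proved eventual quasi-polynomiality when the generating set is a full
conjugacy class, or a finite union of classes, of fixed cycle types. The diameters are then
linear in $n$, and the consecutive cycles are not covered.

A related problem comes from genome rearrangements. A {\it short block-move} moves one
letter by one or two places. Heath and Vergara~\cite{HV1,HV2} studied sorting by these moves
and showed that its diameter is $\lceil\binom n2/2\rceil$; see also~\cite{MRV}.
The term {\it correcting}, used below, is taken from their work.

\subsection{Main Results}

Throughout the paper $m=k-1\ge 2$ is fixed, and $N:=\binom n2$. Let $G_n:=S_n$ if $m$ is odd,
and $G_n:=A_n$ if $m$ is even. For $n\ge m+2$ this is the group generated by the $c_i$.
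For $w\in G_n$ let $d(w)$ be the least number of factors $c_i^{\pm1}$ whose product is $w^{-1}$,
and let $d^+(w)$ be the least number of factors $c_i$ whose product is $w^{-1}$.
The undirected and the directed diameters are
$$
\diam_n:=\max_{w\in G_n}d(w)\qquad\mbox{and}\qquad \diam^+_n:=\max_{w\in G_n}d^+(w).
$$

\subsubsection{The Rounded Statistics}

Write $w\in S_n$ as the word $w(1)\cdots w(n)$. The {\it code} $x_i=x_i(w)$ of a letter $i$ is the number
of smaller letters to its right. Thus $0\le x_i\le i-1$, and $\ell(w):=\sum_i x_i$ is the number of
inversions of $w$.

\begin{df}\label{stat}
Let $w\in S_n$.
\begin{enumerate}
\item
The {\it rounded length} and the {\it deficiency} of $w$ are
$$
\Phi(w):=\sum_{i=1}^n\Big\lceil \frac{x_i}{m}\Big\rceil,\qquad
\delta(w):=\Phi_n-\Phi(w),\qquad\mbox{where}\quad
\Phi_n:=\sum_{j=0}^{n-1}\Big\lceil \frac jm\Big\rceil .
$$
\item
For $w\in G_n$, let $\lambda(w)$ be the least integer $t\ge \ell(w)/m$, and $\lambda^+(w)$ the least integer
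$t\ge\Phi(w)$, such that $mt\equiv\ell(w)\pmod 2$.
\end{enumerate}
\end{df}

The deficiency of $w$ is at most its number of non-inversions, $N-\ell(w)$.

\begin{thm} (See Theorem~\ref{length})
There is $\varepsilon=\varepsilon(m)>0$ such that, for all large $n$, every $w\in G_n$ with
$\delta(w)\le\varepsilon n$ satisfies
$$
d(w)=\lambda(w)\qquad\mbox{and}\qquad d^+(w)=\lambda^+(w).
$$
\end{thm}

\subsubsection{The Diameters}

Let $\kappa:=1$ if $k$ is even and $\kappa:=0$ if $k$ is odd. Write $n-1=qm+r$ with $0\le r<m$.

\begin{thm} (See Theorem~\ref{diam})
For all $n\ge n_0(k)$,
$$
\diam_n=\left\lceil\frac{\binom n2-1}{k-1}\right\rceil+\kappa \leqno(1)
$$
and
$$
\diam^+_n=\Phi_n+\kappa=\frac{(n-1)(n+m-1)+r(m-r)}{2m}+\kappa. \leqno(2)
$$
The maximum in {\rm (2)} is attained by exactly $(m!)^q\,r!/2$ permutations.
\end{thm}

Both expressions are quadratic quasi-polynomials, with periods dividing $2m$ and $m$ respectively.
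For example, for $k=3$ they are $\lfloor n(n-1)/4\rfloor$ and $\lfloor n^2/4\rfloor$. For $k=4$ the undirected
diameter is $n(n-1)/6+1$ if $n\equiv 0,1\pmod 3$, and $n(n-1)/6+2/3$ if $n\equiv 2\pmod 3$.
The threshold $n_0(k)$ is not estimated here, and no claim is made about small $n$.

For large $n$, the theorem of Heath and Vergara extends as follows.

\begin{thm} (See Theorem~\ref{bounded})
Suppose that a move may carry any one letter by at most $m$ places. Then, for all large $n$,
the diameter of $S_n$ is $\lceil\binom n2/m\rceil$.
\end{thm}

\section{Preliminaries}\label{prel}

\subsection{Notation}

A {\it word} is a sequence of distinct integers, and a {\it factor} is a set of consecutive
places of a word, read as a word. We write $|u|$ for the number of letters of $u$, and $u\up$
for its increasing rearrangement. The notation $u>v$ means that every letter of $u$ exceeds
every letter of $v$. Codes and inversions are defined for words as for permutations, and
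$\coinv(u)$ is the number of pairs of letters which appear in $u$ in increasing order.

A {\it right jump} replaces a factor $x\,y_1\cdots y_m$ by $y_1\cdots y_m\,x$, and a {\it left jump} is the
reverse operation. These are the right multiplications by $c_i$ and by $c_i^{-1}$. So $d(w)$ is the
least number of jumps which sort $w$, and $d^+(w)$ is the least number of right jumps which sort $w$.
A jump is {\it correcting} if it removes $m$ inversions. A {\it swap} exchanges two adjacent letters
which form an inversion.

We often use the following remark. By right jumps, a letter can be brought into one of any $m$
consecutive gaps which are not all to its left.

\subsection{The Lower Bounds}

\begin{obs}\label{lower}
For every $w\in G_n$, $\ d(w)\ge\lambda(w)$ and $d^+(w)\ge\lambda^+(w)$.
\end{obs}
{\it Proof.} A jump changes $\ell$ by at most $m$, and by a number congruent to $m$ modulo $2$.
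A right jump lowers the code of the jumping letter by at most $m$ and lowers no other code.
Hence it lowers $\Phi$ by at most $1$. \qed

\medskip

Comparing $\lceil (i-1)/m\rceil-\lceil x_i/m\rceil$ with $i-1-x_i$, which is the number of smaller letters to the
left of $i$, we also get
\begin{equation}\label{dc}
\delta(w)\le\coinv(w)\le m(\delta(w)+n).
\end{equation}

\subsection{A Crude Upper Bound}

Moving $n,n-1,\ldots$ to their places by adjacent transpositions yields the canonical presentation
of a permutation, and the lengths of its factors are the codes; see, for
example,~\cite[Subsection 3.1 and Proposition 4.5]{RR}. The same procedure with jumps gives

\begin{lem}\label{crude}
There is a constant $B=B(m)$ with the following properties.
\begin{enumerate}
\item
Let $n>m+2$ and $w\in G_n$. At most $x_n/m+B$ right jumps transform $w$ into a word $w'n$. Here
$w'\in G_{n-1}$ is obtained from $w$ by deleting $n$ and then rearranging the last $m+1$ letters.
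\item
For $n\ge m+2$ and $w\in G_n$, $\ d(w)\le d^+(w)\le \ell(w)/m+Bn$.
\end{enumerate}
\end{lem}
{\it Proof.} On $m+2$ points, $c_1$ and $c_2$ generate a $2$-transitive group, and $c_1c_2^{-1}$ is a $3$-cycle.
A primitive group which contains a $3$-cycle contains the alternating
group~\cite[Theorem 13.3]{Wi}. So this group is $G_{m+2}$. Since it is finite, each of its elements is
a product of a bounded number of factors $c_1,c_2$.

For part 1, let $n$ jump until fewer than $m$ letters follow it. Then bring it to the end by an
element of $G_{m+2}$ acting on the last $m+2$ places. Since $\ell(w')\le\ell(w)-x_n+\binom{m+1}{2}$,
part 2 follows by induction, after increasing $B$. \qed

\section{Regular Blocks}\label{blocks}

A {\it block} is a set $\{jm+2,\ldots ,jm+m+1\}\subseteq\{1,\ldots,n\}$ with $j\ge0$.

\begin{df}
A block is {\it regular} in $w$ if $w=X\beta Y$, where $\beta$ is an arrangement of the block and
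$X>\beta>Y$. The last letter of $\beta$ is then called {\it special}.
\end{df}

If the $j$-th block is regular, its special letter is at position $n-jm-1$ and has code $jm+1$.
In particular, the positions of all special letters are congruent modulo $m$.

\begin{lem}\label{few}
At most $2m\delta(w)+m$ positions of $w$ lie outside the regular blocks. Moreover, $\delta(w)=0$ if and only
if all the blocks are regular.
\end{lem}
{\it Proof.} Call $j\ge 0$ {\it bad} if some letter larger than $jm+1$ is to the right of some letter
which is at most $jm+1$. In that case the rightmost letter $i>jm+1$ has $x_i\le jm$, so
$$
\lceil x_i/m\rceil\le j<\lceil (i-1)/m\rceil .
$$
Summing over $i$, at most $\delta(w)$ values of $j$ are bad. The $j$-th block is regular unless $j$ or
$j+1$ is bad, and at most $m$ letters belong to no block. This gives the bound, and shows that all
blocks are regular when $\delta(w)=0$. Conversely, if all blocks are regular, then $x_i\ge jm+1$
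whenever $i>jm+1$, and so $\delta(w)=0$. \qed

\medskip

Fix the constants
$$
\gamma:=\frac1{128m^4},\qquad \eta:=\frac{\gamma}{4m^2}.
$$

\begin{df}\label{good}
Let $C>0$. A permutation $w\in G_n$ is {\it $(C,h)$-good} if
\begin{enumerate}
\item $\coinv(w)\le Cn$;
\item $h$ is an integer with $n^{5/6}\le h\le\eta n$;
\item at most $\eta h$ of the first $h$ positions lie outside the regular blocks.
\end{enumerate}
\end{df}

In the rest of this section and in Sections~\ref{corr}--\ref{dir}, $C$ is fixed, $n$ is large in terms of
$m$ and $C$, and the implied constants depend only on $m$ and $C$. The {\it label} of a letter $i$ is
$$
e_i:=m\lceil x_i/m\rceil-x_i\in\{0,\ldots,m-1\}.
$$
Note that special letters have label $m-1\ge1$.

\begin{lem}\label{split}
A $(C,h)$-good permutation has a factorization $w=HMv$, with $H>M>v$, such that
\begin{enumerate}
\item $|H|\ge\gamma h$, $\ |M|\ge(4m^2-1)|H|$ and $|H|+|M|\le h$;
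\item each of $M$ and $v$ begins with a regular block;
\item the sum of the labels in $M$ is even.
\end{enumerate}
\end{lem}
{\it Proof.} Let $D:=8m^2$, so that $\gamma=1/(2D^2)$. For $a=1,2,3$ the interval
$[D^{a-3}h/2,\,D^{a-3}h]$ has length at least $\gamma h>\eta h+2m$. Hence it contains an integer $p_a$ such that
a regular block begins at position $p_a+1$. There are $a<b$ for which the sums of the labels in the
prefixes of lengths $p_a$ and $p_b$ have the same parity. Cut $w$ after positions $p_a$ and $p_b$, and note
that $p_b\ge 4m^2p_a$. \qed

\section{Lemmas on Correcting Jumps}\label{corr}

A {\it shift} replaces a factor $y_1\cdots y_{m-1}\,x$, in which $x$ is the smallest letter, by
$x\,y_1\cdots y_{m-1}$. This factor is the {\it window} of the shift. A shift is one letter short of being a
correcting left jump, and a large letter passing by can supply the missing letter.

\subsection{Inserting a Letter}

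\begin{lem}\label{insert}
Consider a word $XzYT$, where $z$ is a letter, $z>Y$, and $T$ is increasing. Suppose that $m-1$
successive shifts can be applied to $Y$, and that their windows end at strictly increasing positions.
Then correcting jumps transform the word into $XY'T'$, where $T'=(zT)\up$ and $Y'$ is obtained from $Y$
by an initial part of this sequence of shifts.
\end{lem}
{\it Proof.} Say that $z$ is in gap $g$ if exactly $g$ letters of $Y$ precede it. Consider a shift whose
window $y_1\cdots y_{m-1}x$ ends at position $p$ of $Y$, and assume that $z$ is in a gap $g\le p-1$. Correcting
right jumps bring $z$ into one of the gaps $p-m,\ldots,p-1$. Now $x$ is immediately preceded by $z$ and
$y_1,\ldots,y_{m-1}$, in some order, and we let $x$ jump left over these $m$ letters.

This jump is correcting, it performs the shift on $Y$, and it lowers the code of $z$ by $1$.
It leaves $z$ in a gap $g'\le p$, so the assumption holds for the next shift. After at most $m-1$
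shifts the code of $z$ is divisible by $m$. The smaller letters to the right of $z$ form a factor which
immediately follows $z$, so correcting right jumps bring $z$ to its place in $T$. \qed

\medskip

We refer to this operation as {\it inserting $z$ into $T$}. The next lemma provides the shifts.

\begin{lem}\label{shifts}
Let $L\ge 2m$ be an integer, and let $V$ be a word with $|V|\ge mL$ and $\coinv(V)<L^2/(12m)$. Then $V$ admits
$m-1$ shifts with disjoint windows. Applying any of them raises $\coinv(V)$ by less than $m^2$ in total.
\end{lem}
{\it Proof.} It suffices to show that every factor $y_1\cdots y_L$ of $V$ contains the window of a shift.
Suppose not. Then each $y_p$ with $p\ge m$ has a smaller letter among the $m-1$ letters preceding it.
Iterating, $y_p$ has at least $\lfloor (p-1)/(m-1)\rfloor$ smaller letters to its left. For the last
$\lfloor L/2\rfloor\ge L/3$ values of $p$ this number is at least $\lfloor L/(2m)\rfloor\ge L/(4m)$. So
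$\coinv(V)\ge L^2/(12m)$, a contradiction. Finally, each shift creates $m-1$ non-inversions. \qed

\subsection{Sorting with Few Swaps}

\begin{lem}\label{swaps}
A word $v$ with $|v|\le n$ and $\coinv(v)\le Cn$ can be sorted by correcting jumps together with
$O(\sqrt n)$ swaps.
\end{lem}
{\it Proof.} Choose $L=O(\sqrt n)$, $L\ge2m$, such that $L^2/(12m)>E:=(C+m^2)n$. We move the letters to
their places in decreasing order. Let $u$ be the part which is not yet sorted, and $z$ its largest letter.

If at least $mL$ letters of $u$ follow $z$, use Lemmas~\ref{insert} and~\ref{shifts}. This needs no swap
and creates fewer than $m^2$ non-inversions among the remaining letters. Otherwise move $z$ to the end of
$u$ by correcting jumps and fewer than $m$ swaps; this does not change the order of the remaining letters.
Thus the number of non-inversions ever present in the unsorted part is at most $E$, which justifies the
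use of Lemma~\ref{shifts}.

If the second case occurs while $|u|>2mL$, then at least $mL$ letters of $u$ precede $z$, and the step removes
at least $mL$ non-inversions from the unsorted part. So the second case occurs at most
$E/(mL)+2mL=O(\sqrt n)$ times. \qed

\subsection{Replacing a Swap by Jumps}

\begin{lem}\label{convoy}
Consider a word $KXyxYT$, where $|K|=m$, $y>x$, $K>XyxY$, and $T$ is increasing. Suppose that the shifts
needed for $m$ successive insertions are available in $Y$. Then correcting jumps transform the word into
$XxyY'T'$, where $T'=(KT)\up$ and $Y'$ is obtained from $Y$ by these shifts.
\end{lem}
{\it Proof.} Let $K=z_1\cdots z_m$. The letters of $X$ jump left over $K$, one after the other. Then $x$ jumps
left over $z_2,\ldots,z_m,y$. All these jumps are correcting, and the result is
$$
X\,z_1\,x\,z_2\cdots z_m\,y\,YT .
$$
Now insert the letters of $K$ into $T$, largest first, by Lemma~\ref{insert}. \qed

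\section{The Undirected Length}\label{undir}

\begin{pro}\label{U}
If $w$ is $(C,h)$-good and $n$ is large, then $d(w)=\lambda(w)$.
\end{pro}
{\it Proof.} By Observation~\ref{lower} it suffices to sort $w$ by $t:=\lambda(w)$ jumps. Write $w=HMv$ as in
Lemma~\ref{split}.

\medskip\noindent
{\it Step 1: the total remainder.} We have $mt-\ell(w)=2e$ with $0\le e<m$. Suppose that $e>0$. Since
$\eta<\gamma/3$, the word $H$ contains three adjacent regular blocks $\beta_1\beta_2\beta_3$. Let the last $e$ letters
of $\beta_1$, from right to left, jump over $\beta_2$. Then let the last letter of $\beta_2$ jump over these $e$ letters
and over the first $m-e$ letters of $\beta_3$. After these $e+1$ jumps the number of inversions is
$$
\ell(w)-em+e-(m-e)=m(t-e-1).
$$
Only $H$ has been rearranged, and its arrangement plays no further role. So we may assume that $m$ divides
$\ell(w)$, and we must sort $w$ by correcting jumps.

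\medskip\noindent
{\it Step 2: preparing $m-1$ letters.} In this step all insertions use shifts inside $v$. There are at most
$n$ insertions, so $\coinv(v)$ never exceeds $(C+m^2)n$. Also $|v|\ge n/2$. Hence Lemma~\ref{shifts}, with
$L=O(\sqrt n)$, always provides the shifts.

Begin with an empty word $T$ at the right end. Insert into $T$ the largest letter of the first block of $M$,
and let $A$ be the factor formed by the other $m-1$ letters of that block. Sort $A$ by at most $m^2$ swaps,
each replaced by correcting jumps as in Lemma~\ref{convoy}, where $K$ consists of the current last $m$ letters
of $H$. Next insert all the letters of $M$ which follow $A$, largest first. They are smaller than the letters
already in $T$, so they form an increasing factor $Q$ in front of those. The word is now
$$
H'\,A\,v'\,Q\,T,
$$
where $A$, $Q$ and $T$ are increasing, $H'>A>Q>v'$ and $T>A$. Moreover
$$
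|H'|\ge\gamma h-m^3,\qquad |Q|=|M|-m\ge m(|H|+2),\qquad \coinv(v')\le(C+m^2)n.
$$
The letters of $A$, from right to left, now each travel the same multiple of $m$ places by correcting right
jumps, so as to obtain
$$
H'\,v'\,Q_1\,A\,Q_2\,T,\qquad Q_1Q_2=Q,\quad |Q_1|<m.
$$

\medskip\noindent
{\it Step 3: sorting $v'$ and $H'$.} From now on all insertions use the following shifts: the letter
immediately after $A$ moves to the front of $A$. The windows of successive shifts of this kind end at
increasing positions. They keep $A$ an increasing factor and do not change the order of the letters of $Q$.
Each insertion uses fewer than $m$ of them, so $Q_2$ is long enough for $|H|$ insertions.

Sort $v'$ as in Lemma~\ref{swaps}, replacing each swap by Lemma~\ref{convoy}, again with $K$ the current last
$m$ letters of $H'$. This uses $O(\sqrt n)$ letters of $H'$, which is possible since $h\ge n^{5/6}$. Then insert the
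remaining letters of $H'$ into $T$, largest first. We reach a word
$$
v\up\,Q_1'\,A\,Q_2'\,T',\qquad Q_1'Q_2'=Q,
$$
whose only inversions are the $(m-1)|Q_2'|$ pairs between $A$ and $Q_2'$.

\medskip\noindent
{\it Step 4: the end.} Every jump in Steps 2 and 3 was correcting, so $m$ divides $(m-1)|Q_2'|$. Hence $m$
divides $|Q_2'|$, and the letters of $A$, from right to left, reach their places by correcting jumps. \qed

\section{Lemmas on Labelled Words}\label{lab}

In this section and the next, only right jumps are used. A {\it labelled word} is a word in which every letter
$z$ carries an integer label $e_z\ge0$ with $x_z+e_z\equiv0\pmod m$. Labels change during the sorting, according
to the following rule.

\begin{df}
Suppose that a letter $y$ makes a right jump over $m$ letters, exactly $j$ of which are larger than $y$.
The jump is {\it admissible} if $e_y\ge j$ and each of these $j$ letters has a positive label. After the jump,
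$e_y$ is lowered by $j$, and the label of each of the $j$ letters is lowered by $1$.
\end{df}

Correcting right jumps are admissible and change no label.

\begin{obs}\label{count}
An admissible jump lowers $x_y+e_y$ by $m$ and preserves $x_z+e_z$ for $z\ne y$. It also preserves the parity of the
sum of the labels. In particular, if admissible jumps sort a labelled word, then their number is at most
$\frac1m\sum_z(x_z+e_z)$, computed for the initial word.
\end{obs}

We need one auxiliary operation, which is not a jump. Suppose that $y$ has code $j$, $0<j<m$, and is immediately
followed by the $j$ smaller letters to its right. A {\it terminal move} carries $y$ over these $j$ letters and sets
its label to $0$.

\subsection{Cancelling Labels along Inversions}

Let $K:=2m^2$.

\begin{lem}\label{sea}
Let $u$ be a labelled word, and let $Z$ be the set of its $b$ largest letters, all with labels less than $2m$.
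Let $S$ be a factor of $u$ of length $Kb$ which contains no letter of $Z$, and let $Z'$ be the set of letters of $Z$ to
the left of $S$. Let $\Gamma$ be a multigraph on $Z$ such that every edge is an inversion between two letters of $Z'$,
and $\deg z\le e_z$ for all $z$.

Then admissible jumps and terminal moves transform $u$ into $u'Z\up$, where $u'$ is $u$ with the letters of $Z$ deleted.
The labels in $u'$ are unchanged, and a terminal move is used only for those $z\in Z$ with $\deg z<e_z$, at most once
for each.
\end{lem}
{\it Proof.} Divide $S$ into $b$ segments of length $K$. Move the letters of $Z'$, from right to left, into different
segments, keeping their order. Each of them lands after at most $m-1$ letters of its segment. It passes only letters
outside $Z$, so these jumps are correcting.

Now treat the letters of $Z$ in decreasing order. Let $z$ be the largest one which has not been treated. Its edges to larger
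letters have already been used. Its other neighbours lie to its right, each in its own segment.
The letter $z$ travels to the right by correcting jumps. When it has just passed a neighbour $y$, there are at most
$m-1$ letters between them. Let $y$ jump. It passes $z$ and $m-1$ letters of $S$, so the labels of $y$ and $z$ both drop by $1$;
the jump is admissible because $\deg\le e$. The next jump of $z$ passes $y$ again. We repeat this once for each edge
between $y$ and $z$, and then $z$ travels on.

Over the whole process $y$ passes at most $(m-1)+(2m-1)(m-1)=K-2m$ letters of its segment. So $y$ stays in its segment,
and is always followed by at least $2m$ letters of that segment, as the argument requires.

When all its edges are used, $z$ has label $e_z-\deg z$. It continues to jump until its code is less than $m$. If
$\deg z=e_z$, then its code is divisible by $m$, and so $z$ is in place. Otherwise at most one terminal move is needed. \qed

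\medskip

The lemma also applies to a factor $u$ of a longer word, provided that all the letters to the right of $u$ are larger than
the letters of $u$.

\begin{lem}\label{graph}
Let a finite set be partitioned into parts, and give its elements non-negative integer weights. Suppose that the total
weight is even and that no part carries more than half of it. Then there is a multigraph whose degrees are the weights,
and in which every edge joins two different parts.
\end{lem}
{\it Proof.} Let the total weight be $2s$. List the elements part by part, each as many times as its weight. For
$1\le i\le s$, join the $i$-th entry of the list to the $(s+i)$-th. \qed

\subsection{Sorting with Few Terminal Moves}

\begin{lem}\label{terminal}
Let $v$ be a labelled word with $|v|\le n$, $\coinv(v)\le Cn$, and all labels less than $m$. Then $v$ can be sorted by
admissible jumps and $O(n^{4/5})$ terminal moves.
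\end{lem}
{\it Proof.} Let $b:=\lceil n^{2/5}\rceil$ and $R:=(b+1)Kb=O(n^{4/5})$. We sort the letters in batches of $b$, from the largest down.
The unsorted part $u$ is always $v$ with some of its largest letters deleted, with the original codes and labels.

Suppose that $|u|\ge R$, and let $Z$ be the set of the $b$ largest letters of $u$. Divide the last $R$ letters of $u$ into $b+1$
factors of length $Kb$. One of them, $S$, contains no letter of $Z$. Apply Lemma~\ref{sea} with a multigraph $\Gamma$ which is
maximal subject to its conditions. Once $|u|<R$, sort the remaining letters, largest first, by correcting jumps and at most
one terminal move each.

A letter which needs a terminal move is of one of two kinds. The first kind consists of the letters with code less than $R$.
It includes the letters of $Z\setminus Z'$ in every batch, and the letters sorted at the end. The $a$-th smallest letter of this kind has at
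least $a-R$ smaller letters to its left. So there are at most $R+\sqrt{2Cn}$ such letters.

The second kind consists of the letters $z\in Z'$ with $\deg z<e_z$. By the maximality of $\Gamma$, no two such letters in one
batch form an inversion. If the $j$-th batch has $\rho_j$ of them, then $\sum_j\binom{\rho_j}2\le Cn$. The number $J$ of batches is
at most $n^{3/5}$, so by the Cauchy--Schwarz inequality
$$
\sum_j\rho_j\le J+\sqrt{2CnJ}=O(n^{4/5}).
$$
\qed

\section{The Directed Length}\label{dir}

\begin{pro}\label{D}
If $w$ is $(C,h)$-good and $n$ is large, then $d^+(w)=\lambda^+(w)$.
\end{pro}
{\it Proof.} Write $w=HMv$ as in Lemma~\ref{split}, with the labels of Section~\ref{blocks}. Their sum is $m\Phi(w)-\ell(w)$.
If this is odd, then $m$ is odd, and we add $m$ to the label of one letter of $H$. In both cases the sum of the labels is now even, and
$\sum_z(x_z+e_z)=m\lambda^+(w)$. By Observations~\ref{lower} and~\ref{count}, it suffices to sort $w$ by admissible jumps.

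\medskip\noindent
{\it Step 1: sorting $M$.} Partition the letters of $M$ into the regular blocks and one further part, which contains all the other letters.
Two letters from different parts form an inversion. The labels in a regular block have sum between $1$ and $m^2$, and those in the further
part have sum at most $m\eta h$. There are at least $(\gamma-\eta)h/m>m\eta h$ regular blocks. So, for large $n$, Lemma~\ref{graph} gives a
multigraph on the inversions of $M$ whose degrees are the labels.

Apply Lemma~\ref{sea} to $u=Mv$, where $Z$ is the set of letters of $M$ and $S$ is a prefix of $v$. This is possible since $K|M|\le Kh\le |v|$.
No terminal move occurs, and we reach
$$
H\,v\,Q,\qquad Q:=M\up ,
$$
where all the labels in $Q$ are $0$.

\medskip\noindent
{\it Step 2: sorting $v$.} To {\it park} a letter of $H$ is to move it into $Q$ by correcting jumps, in such a way that the $i$-th parked
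letter lands after $p$ letters of $Q$, with $m(|H|-i)\le p<m(|H|-i+1)$. We only park the rightmost letter of $H$ which has not yet been parked.
Such a letter passes only letters of $v$ and $Q$, so parking is always possible.

Sort $v$ as in Lemma~\ref{terminal}, replacing each terminal move by the procedure below. Between two such procedures, the unparked letters of
$H$ form a prefix of the word, in their original order, and the unparked special letters among them have their original positions and labels.

Suppose that a terminal move would carry $y$ over $j$ letters, the last of which is at position $P$. The label of $y$ is $e:=m-j$.
\begin{enumerate}
\item
Parking a letter lowers $P$ by $1$. Park fewer than $m$ letters, so that $P$ becomes congruent modulo $m$ to the positions of the special letters.
\item
Take the $e$ rightmost unparked special letters of $H$. From right to left, move each of them to position $P$ by right jumps.
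A special letter is larger than every letter which is to its right in $w$, so these jumps are correcting. Each arrival pushes the earlier ones
one place to the left. Thus $y$ is now followed by its $j$ smaller letters, and then by $e$ special letters.
\item
Let $y$ jump over these $m$ letters. This is admissible, since special letters have positive labels, and it lowers the label of $y$ to $0$.
\item
Park the $e$ special letters, from right to left.
\end{enumerate}
The effect on $v$ is exactly that of the terminal move. The special letters which remain unparked lie to the left of all the letters of $H$ that have moved,
so they keep their positions and labels.

Each procedure parks fewer than $2m$ letters. Hence $O(n^{4/5})=o(h)$ letters are parked in all. Since $H$ contains at least $(\gamma-\eta)h/m$ special letters,
they do not run out.

\medskip\noindent
{\it Step 3: sorting $H$.} The letters outside $H$ are now in increasing order. Each has code $0$ and label less than $m$, hence label $0$. So the sum of the
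labels of the letters of $H$ is even.

Call a regular block of $H$ {\it intact} if none of its letters has been parked. In Step 2 we always took the rightmost letters, or the rightmost special
letters, so no letter to the left of an intact block has moved. Therefore each letter of an intact block still forms an inversion with every letter of $H$
outside that block.

Partition the letters of $H$ into the intact blocks and one further part. The labels in an intact block have sum between $1$ and $2m^2$. There are at least
$(\gamma-\eta)h/m-o(h)$ intact blocks, while the labels in the further part have sum at most $2m\eta h+o(h)$. Since $2m^2\eta=\gamma/2<\gamma-\eta$,
Lemma~\ref{graph} applies. It gives a multigraph on the inversions among the letters of $H$ whose degrees are the labels.

All the parked letters lie in front of the $m|H|$-th letter of $Q$, and
$$
|Q|\ge(4m^2-1)|H|\ge (m+K)|H|+1 .
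$$
So we may apply Lemma~\ref{sea} to the whole word, where $Z$ is the set of letters of $H$ and $S$ consists of the last $K|H|$ letters of $Q$.
No terminal move occurs, and the word is sorted. \qed

\section{The Main Theorem}\label{main}

We first record the formulas for the word length.

\begin{thm}\label{length}
Let $\varepsilon:=\eta^2/(4m)$. For all large $n$, every $w\in G_n$ with $\delta(w)\le\varepsilon n$ satisfies $d(w)=\lambda(w)$ and $d^+(w)=\lambda^+(w)$.
\end{thm}
{\it Proof.} By~(\ref{dc}) and Lemma~\ref{few}, $w$ is $(2m,\lfloor\eta n\rfloor)$-good. Apply Propositions~\ref{U} and~\ref{D}. \qed

\begin{thm}\label{diam}
Let $n-1=qm+r$ with $0\le r<m$. For all large $n$,
$$
\diam_n=\Big\lceil\frac{N-1}{m}\Big\rceil+\kappa \leqno(1)
$$
and
$$
\diam_n^+=\Phi_n+\kappa=\frac{(n-1)(n+m-1)+r(m-r)}{2m}+\kappa . \leqno(2)
$$
Exactly $(m!)^q\,r!/2$ permutations $w\in G_n$ satisfy $d^+(w)=\diam^+_n$.
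\end{thm}

\subsection{A Lemma}

Permutations of large deficiency are not extremal.

\begin{lem}\label{far}
Let $\alpha>0$. For all large $n$, every $w\in G_n$ with $\delta(w)>\alpha n$ satisfies
$$
d(w)<N/m-1\qquad\mbox{and}\qquad d^+(w)<\Phi_n .
$$
\end{lem}
{\it Proof.} Let $C:=m(B+1)$. If $\coinv(w)>Cn$, then Lemma~\ref{crude} gives $d(w)\le d^+(w)<N/m-n$, and we are done since $N/m\le\Phi_n$.
So assume that $\coinv(w)\le Cn$. We have $\Phi(w)<\Phi_n-\alpha n$ and, by~(\ref{dc}), $\ell(w)<N-\alpha n$. It therefore suffices to show that
\begin{equation}\label{approx}
d(w)\le\ell(w)/m+O(n^{11/12})\qquad\mbox{and}\qquad d^+(w)\le\Phi(w)+O(n^{11/12}).
\end{equation}
We do this by bringing $w$ to a good permutation.

Let $h:=\lceil n^{5/6}\rceil$ and $s:=\lfloor n^{1/12}\rfloor$. Divide the $sh$ largest letters into $s$ intervals of $h$ consecutive integers. For one of these intervals,
say $I$, the number of non-inversions whose larger letter is in $I$ is some $c\le Cn/s=O(n^{11/12})$.

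Remove the $O(n^{11/12})$ letters above $I$, one by one, by Lemma~\ref{crude}.1. Removing a letter with code $x$ takes at most $x/m+B$ right jumps. It lowers $\ell$ by
$x+O(1)$ and $\Phi$ by $x/m+O(1)$, and it raises $\coinv$ by at most $O(1)$. Each letter of $I$ has more than $n/2$ smaller letters to its right, so it is never among the
rearranged letters. We obtain $w'\in G_{n'}$, $n'=n-O(n^{11/12})$, in which $I$ is the set of the $h$ largest letters, and these letters are involved in exactly $c$
non-inversions. In particular, they lie in the first $h+c$ positions.

Let $w''$ be obtained from $w'$ by moving the letters of $I$ to the front, in decreasing order. This takes $c$ adjacent transpositions. If necessary, also exchange the letters
in positions $h+1$ and $h+2$, so that $w''\in G_{n'}$. Only the first $h+c+m+2$ positions are involved. Applying Lemma~\ref{crude}.2 to these positions, we reach $w''$ from $w'$ by
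$O(h+c)$ right jumps. The values of $\ell$, $\Phi$ and $\coinv$ change by at most $c+1$.

For large $n$ the permutation $w''$ is $(2C,h)$-good. By Propositions~\ref{U} and~\ref{D}, $d(w'')\le\ell(w'')/m+2$ and $d^+(w'')\le\Phi(w'')+1$. Adding up the jumps
gives~(\ref{approx}). \qed

\subsection{Proof of the Main Theorem}

\noindent{\bf Proof of Theorem~\ref{diam}(1).}
By Observation~\ref{lower}, Theorem~\ref{length} and Lemma~\ref{far}, it suffices to show that the maximum of $\lambda$ on $G_n$ is $t+\kappa$, where $t:=\lceil (N-1)/m\rceil$.
Recall that $\ell$ takes every value between $0$ and $N$ on $S_n$.

Let $m$ be even. Then $\lambda=\lceil\ell/m\rceil$, and the largest value of $\ell$ on $A_n$ is the even member of $\{N-1,N\}$. If $N$ is even, then $m$ does not divide $N-1$, so
$\lceil N/m\rceil=t$. Thus the maximum is $t$ in both cases.

Let $m$ be odd. If $\ell\le tm$, then $\lambda\le t+1$. If $N\le tm$, then both $N-1$ and $N$ lie in the interval $((t-1)m,\,tm]$, and the one whose parity differs from that of $t$ gives
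$\lambda=t+1$. Otherwise $N=tm+1\equiv t+1\pmod 2$, and $\ell=N$ gives $\lambda=t+1$. \qed

\bigskip

\noindent{\bf Proof of Theorem~\ref{diam}(2).}
For every $w\in G_n$ we have $\lambda^+(w)\le\Phi_n-\delta(w)+\kappa$. By Theorem~\ref{length} and Lemma~\ref{far}, it follows that $d^+(w)\le\Phi_n+\kappa$, and that equality requires
$\delta(w)=0$.

By Lemma~\ref{few}, the permutations of deficiency $0$ are obtained by arranging the $r$ largest letters, and each of the $q$ blocks, in an arbitrary order. There are $(m!)^q\,r!$ of them,
and half of them are even. If $m$ is even, the even ones have $d^+=\Phi_n$. If $m$ is odd, those with $\ell\not\equiv\Phi_n\pmod2$ have $d^+=\Phi_n+1$, and the others have $d^+=\Phi_n$.
This gives the diameter and the count. Finally,
$$
\Phi_n=m\binom{q+1}2+r(q+1)=\frac{(n-1)(n+m-1)+r(m-r)}{2m}.
$$
\qed

\section{Appendix}

Here we allow one letter to move, in either direction, over any number of letters between $1$ and $m$. For $m=2$ these are the short block-moves of~\cite{HV1,HV2}. Let $d_{\le}(w)$ be the least
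number of such moves which sort $w\in S_n$.

\begin{thm}\label{bounded}
For all large $n$, every $w\in S_n$ with $\delta(w)\le\varepsilon n-1$ satisfies $d_\le(w)=\lceil\ell(w)/m\rceil$, and
$$
\max_{w\in S_n}d_{\le}(w)=\lceil N/m\rceil .
$$
\end{thm}
{\it Proof.} Clearly $d_\le(w)\ge\lceil\ell(w)/m\rceil$ for all $w$. Suppose that $\delta(w)\le\varepsilon n-1$, and let $j$ be the remainder of $\ell(w)$ modulo $m$. By Lemma~\ref{few} some special letter
has at least $m$ letters to its right, all smaller. If $j>0$, move it over $j$ of them. The resulting permutation $w'$ has $\delta(w')\le\varepsilon n$, and $m$ divides $\ell(w')=\ell(w)-j$. So $w'\in G_n$,
and $d(w')=\ell(w')/m$ by Theorem~\ref{length}. This proves the first claim, and the longest permutation attains the value $\lceil N/m\rceil$.

If $\delta(w)>\varepsilon n-1$, then at most one adjacent transposition takes $w$ to an element of $G_n$ of deficiency greater than $\varepsilon n/2$. By Lemma~\ref{far}, $d_\le(w)<N/m$. \qed

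\end{document}
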